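\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\floweqs{\mathcal{F}}
\def\mc{{\mathbb{C}}}
\def\mz{{\mathbb{Z}}}
\def\mn{{\mathbb{N}}}
\def\mr{{\mathbb{R}}}

\begin{document}

\title{On the cubic degree bound for toric quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Domokos and Jo\'o, relations of degree at most $3$ suffice to generate the ideal of a projective toric quiver variety in its canonical embedding. A short proof is given, which treats all quivers and weights at once. It rests on two elementary lemmas about flows with one unit of supply misplaced. No reduction to the Birkhoff polytope is made, and neither matching theory nor the normality of flow polytopes is assumed.
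\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec:intro}

Among King's moduli spaces of quiver representations \cite{king}, those with dimension vector $(1,\dots,1)$ are toric, and they are known as {\it toric quiver varieties} \cite{altmann-hille}. In the absence of oriented cycles such a variety is embedded into projective space by the lattice points of a flow polytope. The best known example is the Birkhoff polytope, whose lattice points are the perfect matchings of a complete bipartite graph. Diaconis and Eriksson \cite{diaconis-eriksson} conjectured that its toric ideal is generated in degree at most $3$. This was proved by Yamaguchi, Ogawa and Takemura \cite{yamaguchi-ogawa-takemura}, building on work of Jacobson and Matthews \cite{jacobson-matthews} on Latin squares. The bound for all flow polytopes was announced by Lenz \cite{lenz}, whose proof was withdrawn, and it was established by Domokos and Jo\'o (Theorem 9.3 in \cite{domokos-joo}). They shortened the proof for the Birkhoff polytope, and brought the general case back to it by a chain of reductions.

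Other approaches are available in special cases. Koyama, Ogawa and Takemura \cite{koyama-ogawa-takemura} adapted the method of \cite{yamaguchi-ogawa-takemura} to transportation polytopes. Mori, Motomura, Ohsugi and Tsuchiya \cite{mori-et-al} showed that for matching polytopes of bipartite graphs the bound is equivalent to an older theorem of Asratyan and Mirumyan \cite{asratyan-mirumyan} on edge colourings; see also \cite{asratian:short}, \cite{asratian:note}.

Here we prove the full result of Domokos and Jo\'o, stated below as Theorem~\ref{thm:degreethree}, without ever changing the quiver and without relying on any quoted theorem. The exchange step in Proposition~\ref{prop:insertion} is modelled on Lemma 9.2 in \cite{domokos-joo}, which in turn derives from \cite{yamaguchi-ogawa-takemura}. There a near perfect matching is kept inside the sum of two perfect matchings, and it is improved with the help of a third one. Our contribution is to replace near perfect matchings by {\it near flows} (cf.\ Definition~\ref{def:nearflow}), and to measure progress by the $\ell_1$-distance. The exchange then works for an arbitrary quiver and weight, so all the reductions become unnecessary. Moreover, a single parity argument, Lemma~\ref{lemma:halving}, takes over the roles of both the K\"onig--Hall Theorem and normality. That lemma is a variant of the classical device of halving a graph along Euler trails (see for example \cite{gabow}), and Lemma~\ref{lemma:step} is the basic step in the usual decomposition of a flow into paths and cycles.

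Section~\ref{sec:polytopes} fixes the notation. The two lemmas on near flows occupy Section~\ref{sec:nearflows}, and the theorem is deduced from them in Section~\ref{sec:generators}. Section~\ref{sec:comparison}, which is not needed for the proof, lists the parts of the earlier argument that have been avoided.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quiver polytopes and their ideals}\label{sec:polytopes}

Let $Q$ be a {\it quiver}, with finite sets $Q_0\neq\emptyset$ of vertices and $Q_1$ of arrows. The arrow $a$ leads from $a^-$ to $a^+$, and parallel arrows are permitted. The standard basis vectors of $\mr^{Q_0}$ and $\mr^{Q_1}$ are written as $\varepsilon_v$ and $\varepsilon_a$. Vectors are compared coordinatewise, and $|z|:=\sum_{a\in Q_1}|z(a)|$ for $z\in\mr^{Q_1}$. Let $\floweqs:\mr^{Q_1}\to\mr^{Q_0}$ be the linear map with $\floweqs(\varepsilon_a)=\varepsilon_{a^+}-\varepsilon_{a^-}$, so that
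\begin{equation}\label{eq:flow}
\floweqs(z)(v)=\sum_{a^+=v}z(a)-\sum_{a^-=v}z(a).
\end{equation}
A {\it weight} $\theta\in\mz^{Q_0}$ determines the polyhedron
\[\nabla(Q,\theta):=\{z\in\mr^{Q_1}\mid z\ge 0,\ \floweqs(z)=\theta\},\]
whose points in $\mz^{Q_1}$ will be called {\it $\theta$-flows}.

Assume for the rest of this section that $Q$ has no oriented cycles. Then $\nabla(Q,\theta)$ is bounded, and it is called a {\it quiver polytope}. Consider the $\mc$-algebra homomorphism
\begin{equation}\label{eq:varphi}
\varphi:\mc[t_m\mid m\mbox{ is a $\theta$-flow}]\to\mc[x_a\mid a\in Q_1],\qquad t_m\mapsto\prod_{a\in Q_1}x_a^{m(a)},
\end{equation}
where each $t_m$ has degree $1$. Its kernel is the {\it ideal of relations}. For $\theta\ne 0$ this is the homogeneous ideal of the toric quiver variety, embedded by the lattice points of $\nabla(Q,\theta)$.

Since $\varphi$ sends monomials to monomials, a polynomial lies in $\ker(\varphi)$ exactly when its coefficients add up to zero over each class of monomials with a common image. Hence $\ker(\varphi)$ is spanned by the binomials
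\begin{equation}\label{eq:binomials}
t_{m_1}\cdots t_{m_k}-t_{n_1}\cdots t_{n_l},\qquad\mbox{where }\ m_1+\dots+m_k=n_1+\dots+n_l.
\end{equation}
Applying $\floweqs$ gives $k\theta=l\theta$, so $k=l$ whenever $\theta\neq 0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Near flows}\label{sec:nearflows}

In this section $Q$ is any quiver and $\theta$ is any weight.

\begin{definition}\label{def:nearflow}{\rm
A {\it near $\theta$-flow} is a vector $p\in\mn_0^{Q_1}$ such that
\[\floweqs(p)=\theta+\varepsilon_v-\varepsilon_u\qquad\mbox{for some }u,v\in Q_0.\]
We allow $u=v$. Thus a $\theta$-flow is a near $\theta$-flow, and in that case any vertex may serve as $u=v$.}
\end{definition}

\begin{lemma}\label{lemma:halving}
For every near $2\theta$-flow $r$ there is a $\theta$-flow $m\le r$. In particular, every $2\theta$-flow $r$ is the sum of two $\theta$-flows, namely $m$ and $r-m$.
\end{lemma}

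\begin{proof}
Write $\floweqs(r)=2\theta+\varepsilon_v-\varepsilon_u$, and use induction on $|r|$, for all weights simultaneously. If $r=0$, then parity forces $u=v$ and $\theta=0$, so we take $m=0$.

Let $r\neq 0$. We may assume that $v$ is an endpoint of an arrow $a$ with $r(a)>0$. Indeed, for $u\ne v$ this holds because $\floweqs(r)(v)$ is odd, and for $u=v$ we are free to choose $v$. Let $w$ be the other endpoint of $a$ (so $w=v$ if $a$ is a loop). If $a$ leads from $w$ to $v$, then
\[\floweqs(r-\varepsilon_a)=2\theta+\varepsilon_w-\varepsilon_u,\]
and the induction hypothesis gives a $\theta$-flow $m\le r-\varepsilon_a$. If $a$ leads from $v$ to $w$, then
\[\floweqs(r-\varepsilon_a)=2\theta'+\varepsilon_w-\varepsilon_u,\qquad\mbox{where }\ \theta':=\theta-\floweqs(\varepsilon_a).\]
Now the induction hypothesis gives a $\theta'$-flow $m'\le r-\varepsilon_a$, and we take $m:=m'+\varepsilon_a$.
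\end{proof}

\begin{lemma}\label{lemma:step}
Let $n$ be a $\theta$-flow and $p\neq n$ a near $\theta$-flow. Then there is a near $\theta$-flow of the form $p'=p\pm\varepsilon_a$ $(a\in Q_1)$ with $|p'-n|<|p-n|$.
\end{lemma}

\begin{proof}
Write $\floweqs(p)=\theta+\varepsilon_v-\varepsilon_u$. We may assume that some arrow $a$ satisfies
\[a^+=v\ \mbox{ and }\ p(a)>n(a),\qquad\mbox{or}\qquad a^-=v\ \mbox{ and }\ p(a)<n(a).\]
Indeed, for $u\neq v$ this follows from \eqref{eq:flow}, because $\floweqs(p-n)(v)=1$. For $u=v$ we take any $a$ with $p(a)\ne n(a)$ and choose $v$ accordingly. Put $p':=p-\varepsilon_a$ if $p(a)>n(a)$, and $p':=p+\varepsilon_a$ if $p(a)<n(a)$. One coordinate has moved a unit towards that of $n$, so $p'\ge 0$ and $|p'-n|<|p-n|$. In both cases $\floweqs(p')=\theta+\varepsilon_w-\varepsilon_u$, where $w$ is the other endpoint of $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

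\section{Generators of the ideal of relations}\label{sec:generators}

A {\it move} on a list $(m_1,\dots,m_k)$ of $\theta$-flows replaces at most three of its members by equally many $\theta$-flows with the same sum.

\begin{proposition}\label{prop:insertion}
Suppose that $k\ge 2$, and that $m_1,\dots,m_k,n$ are $\theta$-flows on a quiver $Q$ with $n\le s:=m_1+\dots+m_k$. Then a sequence of moves turns $(m_1,\dots,m_k)$ into a list whose first member is $n$.
\end{proposition}

\begin{proof}
Consider the pairs consisting of a list reachable by moves, denoted again by $(m_1,\dots,m_k)$, and a near $\theta$-flow $p$ with
\[p\le m_1+m_2.\]
Such pairs exist, as $p=m_1$ shows. Choose one for which $|p-n|$ is minimal. If $p=n$, then replacing $m_1,m_2$ by the $\theta$-flows $n$ and $m_1+m_2-n$ finishes the proof.

Suppose that $p\neq n$, and take $p'=p\pm\varepsilon_a$ from Lemma~\ref{lemma:step}. By minimality $p'\not\le m_1+m_2$. Therefore $p'=p+\varepsilon_a$ and
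\[m_1(a)+m_2(a)=p(a)<n(a)\le s(a).\]
Consequently $m_j(a)>0$ for some $j\ge 3$, and so
\[r:=m_1+m_2+m_j-p'=(m_1+m_2-p)+(m_j-\varepsilon_a)\ge 0.\]
As $\floweqs(r)-2\theta=\theta-\floweqs(p')$, the vector $r$ is a near $2\theta$-flow. Lemma~\ref{lemma:halving} provides a $\theta$-flow $m_j'\le r$. Then $m_1+m_2+m_j-m_j'\ge p'\ge 0$, so the left hand side is a $2\theta$-flow. By the same lemma it is a sum $m_1'+m_2'$ of two $\theta$-flows. Replacing $m_1,m_2,m_j$ by $m_1',m_2',m_j'$ is a move, and $p'\le m_1'+m_2'$. Since $|p'-n|<|p-n|$, this contradicts minimality.
\end{proof}

The theorem of Domokos and Jo\'o follows by induction on the degree.

\begin{theorem}\label{thm:degreethree}
For every quiver $Q$ without oriented cycles and every weight $\theta\in\mz^{Q_0}$, the kernel of the homomorphism $\varphi$ in \eqref{eq:varphi} is generated by binomials of degree at most $3$.
\end{theorem}

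\begin{proof}
If $\theta=0$, then the zero vector is the only $\theta$-flow, because $Q$ has no oriented cycles. In this case $t_0-1$ generates $\ker(\varphi)$.

Let $\theta\neq 0$, and let $J$ be the ideal generated by the binomials \eqref{eq:binomials} with $k=l\le 3$. We show by induction on $k$ that $J$ contains every binomial \eqref{eq:binomials}, the case $k\le 3$ being trivial. Let $k\ge 4$. A move does not change the product $t_{m_1}\cdots t_{m_k}$ modulo $J$, so by Proposition~\ref{prop:insertion}, applied with $n=n_1$, we may assume that $m_1=n_1$. Then $m_2+\dots+m_k=n_2+\dots+n_k$, and our binomial equals
\[t_{n_1}(t_{m_2}\cdots t_{m_k}-t_{n_2}\cdots t_{n_k}),\]
which lies in $J$ by the induction hypothesis.
\end{proof}

\begin{example}\label{example:sharp}{\rm
It is well known that the bound $3$ is attained. Take three sources of weight $-1$, three sinks of weight $1$, and one arrow from each source to each sink. The $\theta$-flows are the six $3\times 3$ permutation matrices. Up to scalars they satisfy only one linear relation: the three even ones have the same sum as the three odd ones. Thus $\ker(\varphi)$ contains a cubic, but no non-zero element of smaller degree.}
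\end{example}

\begin{remark}\label{remark:capacities}{\rm
The theorem also covers the flow polytopes
\[\{z\in\mr^{Q_1}\mid \mathbf{l}\le z\le\mathbf{u},\ \floweqs(z)=\theta\},\]
where $Q$ is any quiver and $\mathbf{l},\mathbf{u}$ are integral bounds. This is a standard observation (cf.\ Proposition 2.2 in \cite{domokos-joo}). Replace each arrow $a$ by a new sink of weight $\mathbf{u}(a)-\mathbf{l}(a)$, which receives an arrow $a'$ from $a^-$ and an arrow $a''$ from $a^+$. Give an old vertex $v$ the weight $\theta(v)+\sum_{a^-=v}\mathbf{l}(a)-\sum_{a^+=v}\mathbf{u}(a)$. Putting $z(a)-\mathbf{l}(a)$ on $a'$ and $\mathbf{u}(a)-z(a)$ on $a''$ defines an affine bijection onto a quiver polytope. It is a bijection on lattice points as well, so the two polytopes have the same homogeneous binomial relations.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison with the argument in \cite{domokos-joo}}\label{sec:comparison}

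With the numbering of the arXiv version, the proof in \cite{domokos-joo} has the following ingredients:
\begin{itemize}
\item[(i)] a criterion for degree bounds in presentations of semigroup algebras (Section 8);
\item[(ii)] the K\"onig--Hall Theorem and the normality of flow polytopes, both quoted;
\item[(iii)] the exchange argument for the Birkhoff polytope (Proposition 9.1 and Lemma 9.2);
\item[(iv)] the passage to subquivers, and then to parallel arrows (Proposition 9.4 and Lemma 9.5);
\item[(v)] the passage from weights $\pm1$ to arbitrary weights, by splitting vertices and lifting relations (in the proof of Theorem 9.3);
\item[(vi)] the passage from bipartite quivers to general ones, by doubling the quiver and contracting arrows (Proposition 4.21 and the proof of Theorem 6.3).
\end{itemize}
In the proof above, Lemma~\ref{lemma:step} and Proposition~\ref{prop:insertion} correspond to (iii). Lemma~\ref{lemma:halving} replaces (ii), and cancelling one variable replaces (i). Steps (iv), (v) and (vi) have no counterpart. The results of \cite{koyama-ogawa-takemura}, and those of \cite{asratyan-mirumyan}, \cite{asratian:short}, \cite{asratian:note} combined with \cite{mori-et-al}, concern bipartite graphs. A proof of Theorem~\ref{thm:degreethree} starting from them needs both the proof of the special case and reductions of this kind.

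\end{document}
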